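\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}

\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
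\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Draw}{\textnormal{\textsc{Draw}}}
\newcommand{\Eval}{\textnormal{\textsc{Eval}}}
\newcommand{\norm}[1]{\lVert#1\rVert_1}

\title{A Universal Dice Enterprise in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dice enterprise turns rolls of a die with unknown law $\bp$ on $m+1$ faces into one exact sample from a prescribed law $f(\bp)$ on $v+1$ outcomes. The Bernoulli factory is the case $m=v=1$. Algorithms whose running time is polynomial in the dimension have so far been designed one class of targets at a time. We give a single algorithm that serves every target with a uniformly fast simulation. Suppose that some procedure, however hard to find or to run, simulates $f$ with a number of rolls whose tail is at most $2e^{-t/n}$. Given only $n$ and a black box that evaluates and samples $f(\bq)$ at known points $\bq$, our algorithm returns an exact sample from $f(\bp)$ in expected time polynomial in $n$, $m$ and $\log v$. Both $\bp$ and $f(\bp)$ may have zero entries. The expected number of rolls is $O(nm(\log v+m\log 2nm))$. For large output alphabets this is optimal among efficient black-box algorithms that call the sampler $O(1)$ times. For targets that can be simulated with $n$ rolls we also find the trade-off between rolls and computation: with $M$ rolls, $\exp(O(nm/M))$ calls to the sampler suffice, and the order of the exponent cannot be improved when $n\ge m^2$.
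\end{abstract}

\section{Introduction}

The problem of simulating one coin exactly from another of unknown bias starts with von Neumann \cite{vN}. Motivated by steady-state simulation \cite{AGT}, Keane and O'Brien \cite{KO} determined for which functions $f$ an $f(p)$-coin can be made from a $p$-coin, and called such a procedure a Bernoulli factory. Nacu and Peres \cite{NP} showed that \emph{fast} factories, those whose number of tosses has exponential tails, correspond to analytic functions. Slower rates were related to smoothness in \cite{HNP}. Factories are now used in Bayesian computation \cite{GLR} and in mechanism design \cite{DHKN}, where there are often many unknown parameters and many possible outputs. Morina, \L atuszy\'nski, Nayar and Wendland \cite{MLNW} introduced the name \emph{dice enterprise} for this setting. The input is a die with unknown law $\bp$ on $m+1$ faces, and the output must have law $f(\bp)$ on $v+1$ outcomes.

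Knowing that a dice enterprise exists is very different from being able to run one. The general constructions of \cite{KO,NP,LKPR,PS23} work with Bernstein expansions, which have exponentially many coefficients when $m$ is large. The method of \cite{MLNW} for rational functions, which builds on \cite{MP} and on P\'olya's theorem (see \cite{PS26} for its scope when $m\ge2$), runs coupling from the past on a set of monomials. That set is in general exponentially large, and all of it has to be tracked when $m\geq2$. Taylor \cite{Tay} has characterised the attainable uniform power tails in every fixed dimension, for targets bounded away from $0$ and $1$ and with no restriction on computation. Efficient algorithms are known for particular tasks, such as linear functions \cite{Hub} and exponential weights \cite{DHKN}. For sampling a vertex of a polytope with prescribed mean, a factory was found in \cite{NPS} and a polynomial-time one only recently, by Paes Leme and Niazadeh \cite{PN}.

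In this paper we show that, for fast simulation, existence is enough. Suppose that $f$ has a dice enterprise whose number of rolls has tail at most $2e^{-t/n}$, uniformly in $\bp$. We call it a \emph{witness}. The algorithm never sees the witness. It receives the number $n$ and a black box that evaluates and samples $f(\bq)$ at \emph{known} points $\bq$. We prove the following.
\begin{itemize}
\item One algorithm returns an exact sample from $f(\bp)$, for every such $f$, in expected time polynomial in $n$, $m$ and $\log v$ (Theorem \ref{thm:main}). Its expected number of rolls is
\[
O\big(nm\,(\log(v+1)+m\log(2nm))\big),
\]
and beyond that number its tail decays at the rate of the witness, up to an absolute constant. Neither $\bp$ nor $f(\bp)$ has to be positive.
\item For coins, a simpler version runs in time polynomial in $n$ and is itself fast with parameter $O(n)$ (Corollary \ref{cor:coins}).
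\item If the witness uses at most $n$ rolls, then any fixed number $M\ge4n$ of rolls suffices, with $\exp(O(nm/M))$ calls to the sampler (Theorem \ref{thm:bounded}).
\item The factors $m$ and $\log v$, and the order of the exponent $nm/M$, are forced on black-box algorithms, in the sense of Theorem \ref{thm:lower}.
\end{itemize}

The starting point is the plug-in sampler: roll the die $M$ times, form the empirical law $\bq$, and draw from $f(\bq)$. This amounts to feeding the witness with rolls taken from the data \emph{with} replacement. Had they been taken \emph{without} replacement, there would be no bias. The likelihood ratio between the two schemes is a bounded function of the face counts consumed by the witness, so rejection sampling would remove the bias if we could see those counts. We cannot see them. Nor is it enough to estimate the acceptance probability, which may be exactly zero. However, the values of $f$ near $\bq$ give the Fourier transform of the joint law of the hidden counts and the output. We enclose a randomised version of the likelihood ratio between short trigonometric sums, and refine the enclosure until the decision to accept or reject is certain. For a particular output this can take exponential time. Summing over the outputs eliminates the witness, and the expected cost becomes a calculation with independent Poisson variables.

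Several of the tools are classical. Deciding a rejection step from converging bounds is the series method \cite[Section IV.5]{Dev}, and our bounds are sparse tensor products in the style of Smolyak \cite{Smo}. Comparisons of sampling with and without replacement can be found in \cite{DF,DSW}. The later stages of the algorithm follow the envelope scheme of \cite{NP,LKPR}. Paying for an exhaustive correction by making it exponentially rare is an idea used, for instance, in \cite{GLMP}.

Section \ref{sec:prelim} defines the model. Section \ref{sec:main} builds the algorithm and states the upper and lower bounds on its cost. Section \ref{sec:examples} applies it to rational functions, to independent coins and to determinantal processes, and gives an analytic criterion for the existence of a witness. Appendix \ref{app:background} lists the standard facts that we use, and Appendix \ref{app:proofs} contains all the proofs.

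\section{Notation and Preliminaries}
\label{sec:prelim}

Let $m,v,n\ge1$ be integers and $\NN=\{0,1,\dots\}$. We write $\bar\Delta^m$ for the closed simplex of probability vectors $\bp=(p_0,\dots,p_m)$, and $\Lambda_d$ for the set of $\ba\in\NN^{m+1}$ with sum $d$. Under $\PP_{\bp}$ the rolls are independent with law $\bp$, and $\bA_t\in\Lambda_t$ is the vector of face counts of the first $t$ rolls. The mass function of $\bA_d$ under $\PP_{\bq}$ is $\Mult_{\bq}$. For $\bK\in\Lambda_M$ and $\ba\in\Lambda_d$ with $d\le M$, let
\[
\Hyp_{\bK}(\ba)=\binom Md^{-1}\prod_{b=0}^m\binom{K_b}{a_b}.
\]
Poisson and binomial mass functions are $\Poi_\lambda$ and $\Bin_{K,s}$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, while $C_0,C_1,\dots$ are fixed positive integers.

\subsection{Dice enterprises and black boxes}

Let $\cD\subseteq\bar\Delta^m$ and $f=(f_0,\dots,f_v):\cD\to\bar\Delta^v$. A \emph{dice enterprise} for $f$ is a procedure that may use independent uniform random variables and rolls the die a random number $\tau$ of times. For every $\bp\in\cD$ it must halt almost surely, with an output $Y$ of law $f(\bp)$.

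\begin{defi}[Fast and bounded targets]
The target $f$ is \emph{$n$-fast on $\cD$} if it has a dice enterprise with
\begin{equation}\label{eq:fast}
\PP_{\bp}(\tau>t)\le2e^{-t/n}\qquad\text{for all }\bp\in\cD,\ t\ge0.
\end{equation}
It is \emph{$n$-bounded} if $\cD=\bar\Delta^m$ and it has a dice enterprise with $\tau\le n$. In either case the enterprise is called a \emph{witness}. It need not be computable.
\end{defi}

The main case is $\cD=\bar\Delta^m$. To allow for targets such as $2p$, which can be simulated only on part of the simplex, define the \emph{depth} of $\bq$ as its $\ell_1$ distance from $\bar\Delta^m\setminus\cD$. We call $\bq$ \emph{safe} if its depth exceeds $n^{-1/2}$, and we let $\cD_n$ be the set of points whose depth exceeds $2n^{-1/2}$. If $\cD=\bar\Delta^m$, every point is safe and $\cD_n=\bar\Delta^m$.

\begin{defi}[Black box]
A \emph{black box} for $f$ provides two operations at any given point $\bq\in\cD$. The call $\Draw(\bq)$ returns a fresh sample from $f(\bq)$, and $\Eval(y,\bq)$ returns $f_y(\bq)$. If $\cD\ne\bar\Delta^m$, the box also tells whether a given point is safe.
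\end{defi}

Both operations concern the problem in which the parameter is known. Any efficient dice enterprise gives an efficient $\Draw$, since rolls of a known die can be simulated.

Running time is measured in the usual real-number model of exact simulation \cite{Dev}. Arithmetic operations, comparisons, elementary functions, uniform variables, rolls and calls to the black box each cost one unit. We denote by $N$ the number of rolls made by a black-box algorithm and by $T$ its number of calls to $\Draw$. The letters $\tau$ and $Y$ always refer to the witness.

\subsection{Sampling without replacement}

Fix a witness. For $d\le M$ and $\bK\in\Lambda_M$, feed it a uniformly random sequence of $M$ faces with counts $\bK$. Let $U_y^d(\bK)$ be the probability that it halts within $d$ rolls with output $y$. This number does not depend on $\bp$. By exchangeability,
\begin{equation}\label{eq:U1}
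\sum_yU_y^d(\bK)\le1,\qquad \EE_{\bp}U_y^d(\bA_M)=\PP_{\bp}(\tau\le d,\,Y=y)\le f_y(\bp)\quad(\bp\in\cD).
\end{equation}
Moreover, if $d\le M\le M'$, $d\le d'\le M'$ and $\bK'\in\Lambda_{M'}$, then
\begin{equation}\label{eq:U2}
\sum_{\bK\in\Lambda_M}\Hyp_{\bK'}(\bK)\,U_y^d(\bK)=U_y^d(\bK')\le U_y^{d'}(\bK').
\end{equation}

\subsection{Trigonometric sums}

A \emph{trigonometric sum} is a finite expression $t(\ba)=\sum_{\bw}z_{\bw}e^{\ii\bw\cdot\ba}$, with real frequencies $\bw$, that is real at integer points. Its \emph{length} is its number of terms and its \emph{mass} is $\sum_{\bw}|z_{\bw}|$. Both are subadditive and submultiplicative. For a measure $\mu$ on $\Lambda_d$ we write $\mu(t)=\sum_{\ba}\mu(\ba)t(\ba)$.

\section{A dice enterprise for all fast targets}
\label{sec:main}

Our aim is the following theorem.

\begin{thm}\label{thm:main}
Let $f:\cD\to\bar\Delta^v$ be $n$-fast on $\cD\subseteq\bar\Delta^m$, and put $\ell=\log(v+1)+m\log(2nm)$. Algorithm \ref{alg:main} receives only $m$, $v$, $n$ and a black box for $f$. For every $\bp\in\cD_n$:
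\begin{enumerate}
\item[(i)] it halts almost surely and its output has law exactly $f(\bp)$;
\item[(ii)] its expected running time is at most $(2nm\ell)^C$, and $\EE_{\bp}T^2\le C$;
\item[(iii)] $\PP_{\bp}(N>Cnm\ell+t)\le2\exp(-\ell-t/(Cn))$ for all $t\ge0$.
\end{enumerate}
\end{thm}

Most of the work concerns one block of data. Until we assemble the stages of the algorithm, fix
\begin{equation}\label{eq:setting}
d\ge1,\qquad M\ge4d,\qquad\bK\in\Lambda_M,\qquad\bq=\bK/M\in\cD,\qquad s=d/M.
\end{equation}
We want to sample from $U^d(\bK)$, using $f(\bq)$ as a proposal.

\subsection{Construction of the Fourier transform}

For each output $y$, define a measure on $\Lambda_d$ and its transform by
\[
\mu_y(\ba)=\Mult_{\bq}(\ba)\,U_y^d(\ba)=\PP_{\bq}(\bA_d=\ba,\ \tau\le d,\ Y=y),\qquad\chi_y(\bw)=\sum_{\ba}\mu_y(\ba)e^{\ii\bw\cdot\ba}.
\]
These measures are unknown, but they satisfy
\begin{equation}\label{eq:mu}
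\mu_y\ge0,\qquad\mu_y(1)\le f_y(\bq),\qquad\sum_y\mu_y\le\Mult_{\bq}.
\end{equation}

\begin{lemma}\label{lem:fourier}
\begin{enumerate}
\item[(a)] If the witness has $\tau\le d$ and $\cD=\bar\Delta^m$, then $\chi_y(\bw)$ can be computed exactly in time $(2md)^C$.
\item[(b)] There is a constant $C_1$ with the following property. Suppose that \eqref{eq:fast} holds, $\bq$ is safe, $0<\delta\le1/2$ and $d\ge C_1n\log(1/\delta)$. Then a number $\tilde\chi_y(\bw)$ with $|\tilde\chi_y(\bw)-\chi_y(\bw)|\le\delta$ can be computed in time $(2md)^C$.
\end{enumerate}
Both computations are deterministic and use $\Eval$ but not $\Draw$.
\end{lemma}

In case (a) we set $\tilde\chi=\chi$ and $\delta=0$. For a trigonometric sum $t$, let $\tilde\mu_y(t)=\operatorname{Re}\sum_{\bw}z_{\bw}\tilde\chi_y(\bw)$. This differs from $\mu_y(t)$ by at most $\delta$ times the mass of $t$, and the cost of computing it is proportional to the length of $t$.

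\subsection{Construction of the acceptance function}

For an integer $K\ge1$, $0<s\le1/2$ and $a\in\NN$, define
\begin{equation}\label{eq:phi}
\phi_{K,s}(a)=\frac{\Bin_{K,s}(a)}{\Poi_{sK}(a)}=\frac{\Poi_{(1-s)K}(K-a)}{\Poi_K(K)},\qquad\phi^*_{K,s}=\max_a\phi_{K,s}(a).
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $\lambda=sK$. The function $\phi_{K,s}$ is unimodal, with maximum at $\lceil\lambda\rceil$, and
\[
1\le\phi^*_{K,s}\le\frac1{1-s},\qquad1-\frac{\phi_{K,s}(a)}{\phi^*_{K,s}}\le\frac{2|a-\lambda|(|a-\lambda|+1)}K.
\]
\end{lemma}

Return to \eqref{eq:setting}. A face with $K_b=0$ has $a_b=0$ under all the measures involved, and we omit such faces from all products. The laws $\Hyp_{\bK}$ and $\Mult_{\bq}$ arise by conditioning independent binomial and Poisson variables on their sum. Therefore
\begin{equation}\label{eq:LR}
\Hyp_{\bK}(\ba)=\Mult_{\bq}(\ba)\,\frac{\prod_b\phi_{K_b,s}(a_b)}{\phi^*_{M,s}},\qquad\ba\in\Lambda_d.
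\end{equation}
Expanding this product in full gives an exhaustive way to approximate $U^d(\bK)$. We will use it only on rare events.

\begin{lemma}\label{lem:brute}
There is a constant $C_2$ with the following property. Suppose that \eqref{eq:fast} holds, $\bq$ is safe, $k\ge m+\log(v+1)$ and $d\ge C_2nk$. Then in time $(v+1)M^{Cm}$ one can deterministically compute numbers $\underline U_y(\bK)$ with
\[
0\le\underline U_y(\bK)\le U_y^d(\bK),\qquad\sum_y\underline U_y(\bK)\ge1-e^{-k}.
\]
\end{lemma}

To do better, we replace each factor in \eqref{eq:LR} by a random one. With probability $1-O(s)$ the new factor is very close to $1$ at typical counts, so few faces will need attention. Put $\lambda_b=sK_b$, take independent uniform variables $\xi_b$ on $(0,1)$, and define
\begin{equation}\label{eq:g}
I_b=\{x\in\NN:\phi_{K_b,2s}(x)>\xi_b\,\phi^*_{K_b,2s}\},\qquad g_b(a)=\sum_{x\in I_b}\Poi_{\lambda_b}(x-a),\qquad g(\ba)=\prod_bg_b(a_b).
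\end{equation}
Each $g_b$ is a smoothed indicator of an interval, with values in $[0,1]$. The second formula in \eqref{eq:phi} and the additivity of Poisson laws give $\EE g_b(a)=\phi_{K_b,s}(a)/\phi^*_{K_b,2s}$. By \eqref{eq:LR}, \eqref{eq:U2} and Lemma \ref{lem:ratio},
\begin{equation}\label{eq:kappa}
\EE\,\mu_y(g)=\kappa\,U_y^d(\bK),\qquad\text{where}\quad\kappa=\frac{\phi^*_{M,s}}{\prod_b\phi^*_{K_b,2s}}\ge(1-2s)^{m+1}.
\end{equation}

The next lemma approximates one factor. The number $c_j$ measures the cost of the $j$th refinement, and $w_j$ measures how often it is needed.

\begin{lemma}\label{lem:face}
Fix a face $b$. Given $I_b$, one can compute in time $M^C$ an integer $J\ge1$, numbers $c_j\ge17$ and $w_j>0$ for $1\le j\le J$, and trigonometric sums $u,g^{(0)},\dots,g^{(J)}$ in one variable, such that the following hold on $\{0,\dots,d\}$.
\begin{enumerate}
\item[(a)] $g^{(0)}=1$ and $g^{(J)}=g_b$. The sum $u$ is nonnegative, has length at most $17$, and satisfies $\sum_{a\le d}\Poi_{\lambda_b}(a)u(a)\le1$.
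\item[(b)] The sum $t_j=g^{(j)}-g^{(j-1)}$ has length at most $c_j$. Both $|t_j|$ and $|g_b-g^{(j-1)}|$ are at most $w_ju$.
\item[(c)] The ratios $\rho_j=w_j/c_j$ satisfy $1>\rho_1>\dots>\rho_J\ge M^{-C}$. The numbers $J,c_j,w_j$ and the masses of all the sums are at most $M^C$.
\item[(d)] The variable $Z_b=1+\sum_{j=1}^J\sqrt{c_jw_j}$ satisfies $\EE Z_b^2\le1+Cs$.
\end{enumerate}
\end{lemma}

We now combine the faces. Add the subscript $b$ to the objects of Lemma \ref{lem:face}, and set $t_{b,0}=c_{b,0}=w_{b,0}=\rho_{b,0}=1$. For $\bj\in\prod_b\{0,\dots,J_b\}$ let $t_{\bj}(\ba)=\prod_bt_{b,j_b}(a_b)$, and define $c_{\bj},w_{\bj},\rho_{\bj}$ as products in the same way. The indices form a tree with root $\boldsymbol 0$: the \emph{parent} of $\bj$ is obtained by lowering its last nonzero coordinate by one. For $r\in\NN$ let $\Gamma_r=\{\bj:\rho_{\bj}\ge4^{-r}\}$, and let $\partial\Gamma_r$ be the set of indices outside $\Gamma_r$ whose parent is in $\Gamma_r$. Define
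\begin{equation}\label{eq:SR}
S_r=\sum_{\bj\in\Gamma_r}t_{\bj},\qquad R_r(\ba)=\sum_{\bj\in\partial\Gamma_r}w_{\bj}\prod_{b:\,j_b\ge1}u_b(a_b),\qquad Z=\prod_bZ_b.
\end{equation}

\begin{prop}\label{prop:bracket}
On the support of $\Mult_{\bq}$ we have $|g-S_r|\le R_r$. Moreover
\[
\operatorname{length}(S_r)+\operatorname{length}(R_r)\le18(m+1)Z\,2^r,\qquad\Mult_{\bq}(R_r)\le e\sqrt d\,Z\,2^{-r}.
\]
The set $\partial\Gamma_r$ is empty for some $r\le Cm\log M$. There is a constant $C_3$ such that the total length and the total mass of $S_r$ and $R_r$ are always at most $\Theta:=M^{C_3m}$.
\end{prop}

The product of the first two bounds does not depend on $r$. This is what will keep the expected running time polynomial.

\subsection{Perfect sampling}

Algorithm \ref{alg:trial} performs one trial of rejection sampling. It stops at the latest when $\partial\Gamma_r$ is empty, because its two thresholds then coincide.

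\begin{algorithm}[ht]
\caption{One rejection trial}\label{alg:trial}
\textbf{Input:} $d$, $\bK$ and $\delta$ as in Lemma \ref{lem:fourier}, and a black box for $f$.\\
\textbf{Output:} an accepted outcome $y$, or a rejection.
\begin{algorithmic}[1]
\State Set $y\gets\Draw(\bq)$, and sample $x$ uniformly on $[0,\Eval(y,\bq)]$
\State Sample the intervals $I_b$ of \eqref{eq:g} and apply Lemma \ref{lem:face} to each
\For{$r=0,1,2,\dots$}
\State \textbf{if} $x<\tilde\mu_y(S_r-R_r)-\Theta\delta$ \textbf{then} accept $y$ and stop
\State \textbf{if} $x\ge\tilde\mu_y(S_r+R_r)-\Theta\delta$ \textbf{then} reject and stop
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:trial}
Under either hypothesis of Lemma \ref{lem:fourier}, let $\alpha_y(\bK)$ be the probability that Algorithm \ref{alg:trial} proposes and accepts $y$.
\begin{enumerate}
\item[(a)] $\kappa U_y^d(\bK)-2\Theta\delta\le\alpha_y(\bK)\le\kappa U_y^d(\bK)$.
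\item[(b)] If $(v+1)\Theta^2\delta\le1$, the expected running time of the trial is at most $(mM)^Ce^{Cms}$.
\item[(c)] The numbers $\alpha_0(\bK),\dots,\alpha_v(\bK)$ can be computed exactly in time $(v+1)M^{Cm}$.
\end{enumerate}
\end{prop}

For a bounded target we may take $\delta=0$, and repeating the trial is already an exact algorithm.

\begin{thm}\label{thm:bounded}
Let $f$ be $n$-bounded and $M\ge4n$. Roll the die $M$ times, and repeat Algorithm \ref{alg:trial} with $d=n$, $\bK=\bA_M$ and $\delta=0$ until it accepts. For every $\bp\in\bar\Delta^m$ the output has law $f(\bp)$. Given the rolls, $T$ is geometric with mean at most $e^{8nm/M}$, and the expected running time is at most $(mM)^Ce^{Cnm/M}$.
\end{thm}

In particular $4nm$ rolls suffice for polynomial time, whatever the number of outputs.

For a fast target, the truncation at $d$ rolls and the error $\delta$ leave a small deficit. By Proposition \ref{prop:trial}(a) no output ever receives too much probability, so the deficit can be supplied by further stages. Put $C_4=\max(2C_1,C_2)$, and let $C_5\ge2$ be a large constant, fixed in the proof. Let $k$ be the least positive integer with
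\begin{equation}\label{eq:k}
k\ge C_5\big(\log(v+1)+m\log(4C_4nmk)\big),
\end{equation}
and set
\begin{equation}\label{eq:param}
d=C_4nk,\qquad\delta=e^{-2k},\qquad d_j=(j+1)d,\qquad M_j=4(m+j)d\qquad(j\ge0).
\end{equation}
For $\bK\in\Lambda_{M_0}$ define
\[
G_y^0(\bK)=(1-e^{-k})\,\frac{\alpha_y(\bK)}{\sum_{y'}\alpha_{y'}(\bK)}\quad\text{if }\bK/M_0\text{ is safe},\qquad G_y^0(\bK)=0\quad\text{otherwise}.
\]
For $j\ge1$ and $\bK\in\Lambda_{M_j}$, let $\underline U^j(\bK)$ be the vector from Lemma \ref{lem:brute} with $(d_j,(j+1)k)$ in place of $(d,k)$ if $\bK/M_j$ is safe, and the zero vector otherwise. Define recursively
\begin{equation}\label{eq:G}
\bar G_y^j(\bK)=\sum_{\bK'\in\Lambda_{M_{j-1}}}\Hyp_{\bK}(\bK')\,G_y^{j-1}(\bK'),\qquad G_y^j(\bK)=\max\{\bar G_y^j(\bK),\underline U_y^j(\bK)\}.
\end{equation}

\begin{algorithm}[ht]
\caption{Universal dice enterprise}\label{alg:main}
\textbf{Input:} $m$, $v$, $n$, the die, and a black box for $f$.\\
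\textbf{Output:} a sample from $f(\bp)$.
\begin{algorithmic}[1]
\State Roll the die $M_0$ times and set $\bK\gets\bA_{M_0}$ \Comment{stage $0$}
\If{$\bK/M_0$ is safe}
\State With probability $1-e^{-k}$: repeat Algorithm \ref{alg:trial} until it accepts some $y$, and \textbf{return} $y$
\EndIf
\For{$j=1,2,\dots$} \Comment{stage $j$}
\State Bring the number of rolls to $M_j$ and set $\bK\gets\bA_{M_j}$
\State Compute $\bar G^j(\bK)$ and $\underline U^j(\bK)$
\State \textbf{return} $y$ with probability $\dfrac{(\underline U_y^j(\bK)-\bar G_y^j(\bK))_+}{1-\sum_{y'}\bar G_{y'}^j(\bK)}$; with the remaining probability, continue
\EndFor
\end{algorithmic}
\end{algorithm}

Stage $0$ takes polynomial time and almost always produces the output. The later stages take exponential time, but stage $j$ is reached with probability at most $2e^{-jk}$.

\subsection{Efficiency of the algorithm}

\subsubsection{Coins and small dice}

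When $m$ and $v$ are fixed, the exhaustive stages themselves take polynomial time and the rejection stage can be dropped.

\begin{cor}\label{cor:coins}
Let $f$ be $n$-fast on $\cD$ and $k=m+\lceil\log(v+1)\rceil$. There is a black-box algorithm that never calls $\Draw$ and, for every $\bp\in\cD_n$, samples $f(\bp)$ exactly in expected time $(v+1)(nk)^{Cm}$, with
\[
\PP_{\bp}(N>t)\le2e^{-t/(Cnk)}\qquad(t\ge0).
\]
\end{cor}

Thus, if $f:[0,1]\to[0,1]$ has any Bernoulli factory satisfying \eqref{eq:fast}, then its values alone yield a polynomial-time factory satisfying \eqref{eq:fast} with $Cn$ in place of $n$.

\subsubsection{Lower bounds}

In high dimension, the number of rolls of the witness cannot be matched at low computational cost.

\begin{thm}\label{thm:lower}
There are absolute constants $C,c>0$ such that the following holds. Let $2\le B\le e^{m/640}$ and $\log v\ge Cm\log(2nm)$. Consider a black-box algorithm that is exact for every target in one of the classes below and every $\bp\in\bar\Delta^m$. Suppose that on that class it always has $\EE_{\bp}T^2\le B^2$, and makes at most $v^{1/4}$ calls to the black box in expectation.
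\begin{enumerate}
\item[(a)] If the class is that of $n$-bounded targets and $n\ge m^2$, then for some target and some $\bp$,
\[
\PP_{\bp}\Big(N>\frac{c\,nm}{\log B}\Big)\ge\frac1{4B^2}.
\]
\item[(b)] If the class is that of $n$-fast targets on $\bar\Delta^m$ and $n\log v\ge Cm^2$, then for some target and some $\bp$,
\[
\PP_{\bp}\Big(N>\frac{c\,nm\log v}{\log B}\Big)\ge\frac1{4B^2}.
\]
\end{enumerate}
\end{thm}

By (a), an algorithm limited to $M$ rolls, where $4n\le M\le cnm$, needs $B\ge\exp(cnm/M)$. This matches Theorem \ref{thm:bounded}. In the range of (b), $\ell$ is of order $\log v$. So for $m$ large, the expected number of rolls $O(nm\ell)$ in Theorem \ref{thm:main} is optimal up to a constant among polynomial-time black-box algorithms with $\EE T^2=O(1)$.

\section{Examples}
\label{sec:examples}

To use Theorem \ref{thm:main} one needs a bound on $n$. Any argument will do, including the analysis of an algorithm that is too slow to run.

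\begin{ex}[Rational functions]
The construction of \cite{MLNW} writes a rational target as a function of a Markov chain on monomials. The chain is driven by one roll per step, and its stationary law is sampled by coupling from the past. Suppose that the coupled chains all meet within $n$ steps with probability at least $1/2$, for every $\bp\in\bar\Delta^m$. Disjoint blocks of steps are independent, so $\PP_{\bp}(\tau>t)\le2^{-\lfloor t/n\rfloor}$ and $f$ is $2n$-fast. Suppose also that $f_0,\dots,f_v$ are given by an arithmetic circuit defined on $\bar\Delta^m$. This provides $\Eval$, and $v+1$ evaluations provide $\Draw$. Theorem \ref{thm:main} then samples $f(\bp)$ in time polynomial in $n$, $m$, $v$ and the size of the circuit. The monomials are never listed, and no monotonicity is needed. If some other procedure has a smaller $n$ than the chain, that value can be used instead.
\end{ex}

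\begin{ex}[Independent coins]
Consider $m\ge2$ coins with unknown biases $\bx\in[0,1]^m$. Suppose that $F:[0,1]^m\to\bar\Delta^v$ has a factory whose total number of tosses has tail at most $2e^{-t/n}$. Tossing a uniformly chosen coin gives a die with $2m$ faces, arranged in $m$ pairs. Let $\cD$ be the set of laws that give each pair mass at least $1/(2m)$. On $\cD$, define $f$ by applying $F$ to the conditional probabilities of heads within the pairs.

A toss of a given coin is obtained by rolling until its pair appears, and each roll succeeds with probability at least $1/(2m)$. By a Chernoff bound, $f$ is $Cnm$-fast on $\cD$. The depth of a point of $\cD$ is twice the excess of its smallest pair mass over $1/(2m)$, so the actual die has depth $1/m$. Theorem \ref{thm:main} therefore applies with $C(nm+m^2)$ in place of $n$. Every target with a uniformly fast multiparameter factory can thus be simulated on the whole closed cube, from a black box for $F$, in time polynomial in $n$, $m$ and $\log v$.
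\end{ex}

A witness can also be obtained without designing any algorithm. The following is a version of P\'olya's theorem whose exponent does not involve the minimum of the polynomial.

\begin{prop}\label{prop:polya}
Let $f:\bar\Delta^m\to\bar\Delta^v$ have polynomial components of degree at most $d$, where $d\geq1$. Suppose that $f_y(\bq')\le f_y(\bq)\exp(H\norm{\bq'-\bq})$ for all $y,\bq,\bq'$. Then $f$ is $n$-bounded for every $n\ge10d^2(d^2+(m+1)H^2)$.
\end{prop}

\begin{ex}[A determinantal process with unknown kernel]
Let $\Sigma_0,\dots,\Sigma_m$ be symmetric $d\times d$ matrices with spectra in $[\varepsilon,1-\varepsilon]$. We observe independent random matrices, equal to $\Sigma_b$ with probability $p_b$. We want an exact sample of the determinantal process whose kernel is their mean $\Sigma(\bp)=\sum_bp_b\Sigma_b$. The outputs are the $2^d$ subsets $y$ of $\{1,\dots,d\}$, and
\[
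f_y(\bp)=|\det(\Sigma(\bp)-I_{y^c})|,
\]
where $I_{y^c}$ is the diagonal indicator matrix of the complement of $y$; see \cite{KT}. For a known kernel, evaluation and sampling take polynomial time.

The matrix $\Sigma(\bp)-I_{y^c}$ is within $1/2-\varepsilon$, in operator norm, of a diagonal matrix with entries $\pm1/2$. Its inverse thus has norm at most $1/\varepsilon$. Hence the determinant has constant sign, $f_y$ is a polynomial of degree at most $d$, and $\log f_y$ is $(d/\varepsilon)$-Lipschitz in $\ell_1$. Proposition \ref{prop:polya} and Theorem \ref{thm:bounded} give an exact sampler. It uses a fixed number of observations, and both this number and its expected running time are polynomial in $d$, $m$ and $1/\varepsilon$.
\end{ex}

\section{Conclusions}

For uniformly fast targets, not knowing $\bp$ costs only polynomial time. If $f(\bq)$ can be evaluated and sampled efficiently for known $\bq$, and if polynomially many rolls suffice in principle, then $f(\bp)$ can be sampled exactly in polynomial time. The algorithm does not depend on the form of $f$. In fixed dimension this generality costs a constant factor in the number of rolls. In high dimension it costs a factor proportional to the number of faces, and more when the witness is unbounded and there are many outputs.

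These are complexity results in the real-number model. The constants that come out of the proofs are very large, and we do not claim that the algorithm is practical as it stands. We have not treated witnesses with only polynomial tails, nor black boxes that evaluate $f(\bq)$ only up to a normalising constant. We also do not know the best trade-off when $n$ is much smaller than $m^2$, or whether the term $m\log(2nm)$ in $\ell$ is needed when there are few outputs.

\appendix

\section{Background}
\label{app:background}

\subsection{Multinomial and Dirichlet laws}

Stirling's formula gives $\Poi_d(d)\ge1/(e\sqrt d)$ for $d\ge1$. Hence, in the setting \eqref{eq:setting},
\begin{equation}\label{eq:poisson}
\Mult_{\bq}(\ba)\le e\sqrt d\,\prod_b\Poi_{\lambda_b}(a_b),\qquad\ba\in\Lambda_d.
\end{equation}
For probability vectors, $\norm{\bq'-\bq}=2\max_E(\bq'(E)-\bq(E))$, where $E$ ranges over the $2^{m+1}$ sets of faces. Hoeffding's inequality therefore gives
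\begin{equation}\label{eq:BHC}
\PP_{\bp}\big(\norm{\bA_M/M-\bp}\ge\varepsilon\big)\le2^{m+1}e^{-M\varepsilon^2/2}.
\end{equation}
If $\ba\in\Lambda_d$ and $\bp=\ba/d$, then $\ba$ is a mode of $\Mult_{\bp}$. Together with Pinsker's inequality, this gives
\begin{equation}\label{eq:types}
\Mult_{\bp}(\ba)\ge(d+1)^{-m},\qquad\Mult_{\bq}(\ba)\le\Mult_{\bp}(\ba)\,e^{-d\norm{\bp-\bq}^2/2}\quad\text{for all }\bq.
\end{equation}
Finally, a $\mathrm{Beta}(\alpha,\beta)$ variable $X$ satisfies $\EE e^{\theta(X-\EE X)}\le\exp(\theta^2/(8(\alpha+\beta+1)))$ for all real $\theta$ \cite{MA}.

\subsection{Polynomials}

Let $\Psi$ be holomorphic for $|z|<4$ and continuous for $|z|\le4$, with $|\Psi|\le3$. Let $P$ be its Lagrange interpolant at distinct nodes $t_1,\dots,t_h\in[-1,1]$. Hermite's remainder formula gives
\begin{equation}\label{eq:hermite}
|\Psi(\ii)-P(\ii)|=\bigg|\frac1{2\pi}\oint_{|z|=4}\frac{\Psi(z)}{z-\ii}\prod_{j=1}^h\frac{\ii-t_j}{z-t_j}\,dz\bigg|\le4\Big(\frac{\sqrt2}3\Big)^h\le2^{2-h}.
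\end{equation}
We also use Markov's inequality: a polynomial $P$ of degree at most $d$ satisfies $\max|P'|\le(2d^2/t_0)\max|P|$ on $[0,t_0]$.

\section{Proofs}
\label{app:proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:fourier}}]
(a) Let $F_y(\bx)=\sum_{\ba\in\Lambda_d}\binom d{\ba}U_y^d(\ba)\bx^{\ba}$. This polynomial is homogeneous of degree $d$ and equals $f_y$ on the simplex. One call to $\Eval$ thus gives its value at any nonzero vector with nonnegative entries. The function
\[
(t_0,t_1,t_2)\mapsto F_y\big((q_b(t_0+t_1\cos\omega_b+t_2\sin\omega_b))_b\big)
\]
is a polynomial of degree at most $d$ that we can evaluate on $[3,4]\times[0,1]^2$. Interpolation on a grid of $(d+1)^3$ points gives its value at $(0,1,\ii)$, which is $\chi_y(\bw)$.

(b) Let $\zeta=\sum_bq_be^{\ii\omega_b}$. The rolls after time $\tau$ are independent of the run of the witness, so
\begin{equation}\label{eq:chi}
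\chi_y(\bw)=\EE_{\bq}\big[e^{\ii\bw\cdot\bA_\tau}\zeta^{d-\tau};\ \tau\le d,\ Y=y\big].
\end{equation}
Let $c_0$ be a small absolute constant, fixed below. If $|\zeta|\le1-c_0/n$, then splitting according to whether $\tau>d/2$ gives $|\chi_y(\bw)|\le2e^{-d/(2n)}+e^{-c_0d/(2n)}$. This is at most $\delta$ for $C_1$ large, and we return $0$.

Suppose now that $|\zeta|>1-c_0/n$. Choose $x_b\in[-\pi,\pi]$ congruent to $\omega_b-\arg\zeta$ modulo $2\pi$. Since $1-\cos x\ge2x^2/\pi^2$ on this interval,
\[
\sum_bq_bx_b^2\le\frac{\pi^2}2(1-|\zeta|)\le\frac{5c_0}n.
\]
Put $\Phi(z)=\sum_bq_be^{zx_b}$, and for real $|t|\le4$ let $q_b^{(t)}=q_be^{tx_b}/\Phi(t)$. Then $q_b^{(t)}\le e^{8\pi}q_b$ and $\norm{\bq^{(t)}-\bq}\le C\sum_bq_b|x_b|$. For $c_0$ small the last quantity is at most $n^{-1/2}$, by Cauchy--Schwarz. As $\bq$ is safe, $\bq^{(t)}\in\cD$. For $z=t+\ii t'$ with $|z|\le4$, and $c_0$ small, we also have
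\[
\operatorname{Re}\frac{\Phi(z)}{\Phi(t)}=\sum_bq_b^{(t)}\cos(t'x_b)\ge1-\frac{40e^{8\pi}c_0}n\ge e^{-1/(2n)}.
\]
Define
\[
\Psi(z)=\sum_{l\ge0}\EE_{\bq}\big[e^{z\,\bx\cdot\bA_l}\,\Phi(z)^{-l};\ \tau=l,\ Y=y\big].
\]
Each term is holomorphic near the disc $|z|\le4$. The likelihood ratio of $l$ rolls under $\bq^{(t)}$ with respect to $\bq$ is $e^{t\bx\cdot\bA_l}\Phi(t)^{-l}$. So the $l$th term has modulus at most $e^{l/(2n)}\PP_{\bq^{(t)}}(\tau=l)$. By \eqref{eq:fast} the series converges uniformly on the disc, and $|\Psi(z)|\le\EE_{\bq^{(t)}}e^{\tau/(2n)}\le3$. The same change of measure shows that $\Psi(t)=f_y(\bq^{(t)})$ for real $t$. By \eqref{eq:hermite}, $O(\log(1/\delta))$ calls to $\Eval$ give $\Psi(\ii)$ to within $\delta/2$.

Finally $\Phi(\ii)=|\zeta|$, so $e^{\ii\bx\cdot\bA_l}\Phi(\ii)^{-l}=e^{\ii\bw\cdot\bA_l}\zeta^{-l}$. Comparing with \eqref{eq:chi},
\[
|\chi_y(\bw)-\zeta^d\Psi(\ii)|\le\EE_{\bq}\big[e^{\tau/(2n)};\tau>d\big]\le4e^{-d/(2n)}\le\delta/2.
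\]
We return $\zeta^d$ times the approximation of $\Psi(\ii)$. Since $\log(1/\delta)\le d$, the cost is polynomial in $m$ and $d$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:ratio}}]
Write $\phi=\phi_{K,s}$ and $a^*=\lceil\lambda\rceil$. By \eqref{eq:phi}, $\phi(a+1)/\phi(a)=(K-a)/(K-\lambda)$ for $0\le a\le K$, and $\phi$ vanishes beyond $K$. This gives unimodality and the position of the maximum. The mean of $\phi$ under $\Poi_\lambda$ is $1$, so $\phi^*\ge1$.

The function $\psi(x)=\log((K-x)/(K-\lambda))$ is decreasing and nonnegative on $[0,\lambda]$, and
\[
\int_0^\lambda\psi(x)\,dx=-K\log(1-s)-\lambda=-\log\phi(0).
\]
Hence $\log\phi^*=\log\phi(0)+\sum_{0\le j<a^*}\psi(j)\le\psi(0)=-\log(1-s)$.

For the last claim, write
\[
\frac{\phi(a)}{\phi^*}=\prod_{j=a^*}^{a-1}\Big(1-\frac{j-\lambda}{K-\lambda}\Big)_+\quad(a\ge a^*),\qquad\frac{\phi(a)}{\phi^*}=\prod_{j=a}^{a^*-1}\Big(1-\frac{\lambda-j}{K-j}\Big)\quad(a<a^*).
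\]
There are at most $|a-\lambda|+1$ factors. Since $K-\lambda\ge K/2$, each lies in $[0,1]$ and is at least $1-2|a-\lambda|/K$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:brute}}]
Let $\delta=e^{-C'k}$, where $C'$ is a large absolute constant, and take $C_2\ge C_1C'$. Then Lemma \ref{lem:fourier}(b) applies, $e^{-M}\le\delta$, and $\PP_{\bq}(\tau>d)\le2\delta$.

For a face $b$, let $W_b$ be Poisson with mean $(1-s)K_b$, and put
\[
\tilde\phi_b(a)=\frac{\PP(W_b\equiv K_b-a\bmod 8M)}{\Poi_{K_b}(K_b)}=\frac1{8M\,\Poi_{K_b}(K_b)}\sum_\omega\EE\big[e^{\ii\omega W_b}\big]e^{-\ii\omega(K_b-a)}.
\]
Here $\omega$ ranges over the $8M$ multiples of $2\pi/(8M)$ in $(-\pi,\pi]$. Since $|\EE e^{\ii\omega W_b}|\le e^{-cK_b\omega^2}$, this sum has mass at most $C\sqrt{K_b}\,(M^{-1}+K_b^{-1/2})\le C$. For $0\le a\le d$, formula \eqref{eq:phi} and a Chernoff bound give
\[
0\le\tilde\phi_b(a)-\phi_{K_b,s}(a)\le e\sqrt M\,\PP(W_b\ge7M)\le e^{-M}\le\delta.
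\]
Let $t(\ba)=\prod_b\tilde\phi_b(a_b)/\phi^*_{M,s}$. It has length at most $(8M)^{m+1}$ and mass at most $C^m$. As $\phi_{K_b,s}\le4/3$, it is within $C^m\delta$ of the likelihood ratio in \eqref{eq:LR}. By \eqref{eq:U2}, $|\tilde\mu_y(t)-U_y^d(\bK)|\le\varepsilon$, where $\varepsilon=C^m\delta$. Set $\underline U_y(\bK)=(\tilde\mu_y(t)-\varepsilon)_+$. This lies between $U_y^d(\bK)-2\varepsilon$ and $U_y^d(\bK)$. By \eqref{eq:LR} again,
\begin{equation}\label{eq:deficit}
1-\sum_yU_y^d(\bK)=\sum_{\ba}\Hyp_{\bK}(\ba)\Big(1-\sum_yU_y^d(\ba)\Big)\le(4/3)^{m+1}\,\PP_{\bq}(\tau>d).
\end{equation}
Thus $\sum_y\underline U_y(\bK)\ge1-(v+1)C^m\delta$. This is at least $1-e^{-k}$ for $C'$ large.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:face}}]
Write $K,\lambda,I$ for $K_b,\lambda_b,I_b$. Let $W$ be Poisson with mean $\lambda$, so that $g_b(a)=\PP(a+W\in I)$ with $I$ held fixed. Note that $1/M\le\lambda\le d$. Put $\sigma=\max(1,\sqrt\lambda)$ and define the nested windows
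\[
\cH_l=\{x\in\ZZ:|x-2\lambda|\le2^l\sigma\},\qquad l\ge0.
\]
Let $L$ be the least $l$ such that $\cH_l\cap\NN\not\subseteq I$. Since $I\subseteq\{0,\dots,K\}$, we have $2^L\le2M$. Define a number $\theta$ and a polynomial $\beta$ by
\[
\begin{cases}
\theta=\lambda,\quad\beta(a)=\big(\lambda^2+\lambda a+a^4(a-1)^4\big)/\lambda^2&\text{if }\lambda<1/2\text{ and }L\ge1,\\[2pt]
\theta=1,\quad\beta(a)=1+(a-\lambda)^8/\sigma^8&\text{otherwise.}
\end{cases}
\]
We have $\EE(W-\lambda)^8\le C\sigma^8$, and $\EE[W^8;W\ge2]\le C\lambda^2$ when $\lambda<1/2$. So $\EE\beta(W)\le C$ in both cases.

\emph{Step 1: leaving a window.} We claim that for all $a,l\in\NN$,
\begin{equation}\label{eq:window}
\PP(a+W\notin\cH_l)\le C\theta^22^{-8l}\beta(a).
\end{equation}
In the second case this is Markov's inequality for $(a+W-2\lambda)^8$. In the first case, $a+W\notin\cH_l$ forces $a+W>2^l\ge1$. The probability is then at most $2^{-8l}\EE[(a+W)^8;a+W\ge2]$. This expectation is at most $C\lambda^2$ if $a=0$, at most $C\lambda$ if $a=1$, and at most $Ca^4(a-1)^4$ if $a\ge2$. This proves \eqref{eq:window}.

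If $L\ge1$, then $\cH_{L-1}\cap\NN\subseteq I$, and \eqref{eq:window} gives
\begin{equation}\label{eq:level0}
|g_b-1|\le C\theta^22^{-8L}\beta.
\end{equation}
If $L=0$, this holds trivially, because $\theta=1$ and $\beta\ge1$.

\emph{Step 2: the approximants.} Let $P_l=|\cH_l|\le3\cdot2^l\sigma$. Let $e_l$ be the $P_l$-periodic function on $\ZZ$ that agrees with the indicator of $I$ on $\cH_l$. Write $e_l(x)=\sum_\omega z_\omega e^{\ii\omega x}$, where $\omega$ ranges over the multiples of $2\pi/P_l$ in $(-\pi,\pi]$ and $|z_\omega|\le1$. Then
\[
\EE e_l(a+W)=\sum_\omega z_\omega\exp\big(\lambda(e^{\ii\omega}-1)\big)e^{\ii\omega a},
\]
and this differs from $g_b(a)$ by at most $\PP(a+W\notin\cH_l)$. Let $E_l(a)$ be the part of the sum with $|\omega|\le\pi2^l/\sigma$. It is real on the integers. Its length and its mass are at most $2^lP_l/\sigma+1\le4^{l+1}$.

Terms are dropped only if $\sigma>1$, in which case $\sigma^2=\lambda$, $\theta=1$ and $\beta\ge1$. A dropped term has modulus at most $\exp(-2(\sigma\omega/\pi)^2)$. The corresponding numbers $\sigma\omega/\pi$ exceed $2^l$ in modulus and are at least $\frac232^{-l}$ apart. So the dropped terms contribute at most $C2^le^{-4^l}\le C2^{-8l}$. With \eqref{eq:window}, this gives
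\begin{equation}\label{eq:levell}
|g_b-E_l|\le C\theta^22^{-8l}\beta.
\end{equation}

Let $J$ be the least $j\ge1$ with $4^{L+j}\ge d+1$. Set $g^{(0)}=1$ and $g^{(j)}=E_{L+j}$ for $1\le j<J$. Let $g^{(J)}$ be the discrete Fourier expansion, of length $d+1$, of the restriction of $g_b$ to $\{0,\dots,d\}$.

\emph{Step 3: the majorant and the weights.} In the formula for $\beta$, replace each linear factor $x\in\{a-\lambda,a,a-1\}$ by $d\sin(x/d)$. For $0\le a\le d$ we have $|x|\le d$, so the resulting function $\tilde\beta$ satisfies $(\sin1)^8\beta\le\tilde\beta\le\beta$ there. It is a trigonometric sum with frequencies $h/d$, $|h|\le8$, and mass at most $M^C$. Let $u$ be $\tilde\beta$ divided by an absolute constant that bounds $\EE\beta(W)$. This proves (a). Now put
\[
c_j=C_0\,4^{L+j},\qquad w_j=C_0\,\theta^22^{-8(L+j)}.
\]
For a large enough constant $C_0\ge17$, part (b) follows from \eqref{eq:level0} and \eqref{eq:levell}. We have $\rho_j=\theta^22^{-10(L+j)}$, with $1/M\le\theta\le1$ and $4^{L+J}\le16M^2$. This gives (c). All the objects are given by explicit sums of polynomially many terms.

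\emph{Step 4: the mean cost.} We have
\[
0\le Z_b-1=C_0\theta\sum_{j=1}^J2^{-3(L+j)}\le C_0\,\theta\,2^{-3L}\le C_0.
\]
So it suffices to show that $\EE[\theta2^{-3L}]\le16s$. By the definition of $I$, and Lemma \ref{lem:ratio} with $2s$ in place of $s$,
\[
\PP(L\le l)=\max_{x\in\cH_l\cap\NN}\Big(1-\frac{\phi_{K,2s}(x)}{\phi^*_{K,2s}}\Big)\le\frac{4\cdot4^l\sigma^2}K.
\]
If $\lambda\ge1/2$, then $\sigma^2\le2sK$, and $\EE[\theta2^{-3L}]\le\sum_{l\ge0}2^{-3l}\cdot8\cdot4^ls=16s$. If $\lambda<1/2$, then $\cH_0\cap\NN=\{0,1\}$ and $\phi_{K,2s}$ is largest at $1$. Lemma \ref{lem:ratio} at $a=0$ gives $\PP(L=0)\le8\lambda/K=8s$. Hence
\[
\EE[\theta2^{-3L}]\le8s+\lambda\sum_{l\ge1}2^{-3l}\,\frac{4\cdot4^l}K=12s.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:bracket}}]
We have $g=\sum_{\bj}t_{\bj}$. By Lemma \ref{lem:face}(c), $\Gamma_r$ contains the root and is closed under taking parents. Its complement is therefore the disjoint union of the subtrees rooted at the elements of $\partial\Gamma_r$.

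Let $\bj\in\partial\Gamma_r$ have last nonzero coordinate $b$. Its subtree consists of the indices that agree with $\bj$ before $b$, are at least $j_b$ at $b$, and are arbitrary after $b$. The sum of the terms $t_{\bj'}$ over this subtree is
\[
\prod_{b'<b}t_{b',j_{b'}}\cdot\big(g_b-g_b^{(j_b-1)}\big)\cdot\prod_{b'>b}g_{b'}.
\]
By Lemma \ref{lem:face}(b) and $0\le g_{b'}\le1$, its modulus is at most the term of $R_r$ indexed by $\bj$. Thus $|g-S_r|\le R_r$.

Next, $\sum_{\bj}\sqrt{c_{\bj}w_{\bj}}=Z$. On $\Gamma_r$ we have $c_{\bj}\le2^r\sqrt{c_{\bj}w_{\bj}}$, and off $\Gamma_r$ we have $w_{\bj}\le2^{-r}\sqrt{c_{\bj}w_{\bj}}$. Therefore
\[
\sum_{\bj\in\Gamma_r}c_{\bj}\le2^rZ,\qquad\sum_{\bj\notin\Gamma_r}w_{\bj}\le2^{-r}Z.
\]
The first sum bounds the length of $S_r$. A term of $R_r$ whose index has parent $\bj'$ has length at most $17c_{\bj'}$, and an index has at most $m+1$ children. This gives the bound on the lengths. The second sum, \eqref{eq:poisson} and Lemma \ref{lem:face}(a) give the bound on $\Mult_{\bq}(R_r)$.

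By Lemma \ref{lem:face}(c), every $\rho_{\bj}$ is at least $M^{-C(m+1)}$. So $\Gamma_r$ contains all indices for some $r\le Cm\log M$. By the same part of the lemma, there are at most $M^{C(m+1)}$ indices, and each contributes length and mass at most $M^{C(m+1)}$. This gives $\Theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:trial}}]
The pair $(y,x)$ has density $1$ on $\{0\le x\le f_y(\bq)\}$, with respect to counting measure times Lebesgue measure. It is independent of the intervals $I_b$, on which we first condition. Let $x_r^{\pm}=\tilde\mu_y(S_r\pm R_r)-\Theta\delta$ be the two thresholds. Proposition \ref{prop:bracket} and $\mu_y\ge0$ give
\[
x_r^-\le\mu_y(g),\qquad x_r^+\ge\mu_y(g)-2\Theta\delta,\qquad x_r^+-x_r^-\le2\mu_y(R_r)+2\Theta\delta.
\]

(a) The proposal is accepted only if $x<\mu_y(g)$. If $x<\mu_y(g)-2\Theta\delta$, it is never rejected and so is accepted. By \eqref{eq:mu}, $\mu_y(g)\le f_y(\bq)$. So the conditional probability of proposing and accepting $y$ lies between $\mu_y(g)-2\Theta\delta$ and $\mu_y(g)$. Now average over the intervals and use \eqref{eq:kappa}.

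(b) Round $r+1$ is reached only if $x_r^-\le x<x_r^+$. By \eqref{eq:mu}, this has conditional probability at most
\[
\sum_y\big(2\mu_y(R_r)+2\Theta\delta\big)\le2\Mult_{\bq}(R_r)+2(v+1)\Theta\delta\le2e\sqrt d\,Z2^{-r}+2/\Theta.
\]
The sets $\Gamma_r$ and $\partial\Gamma_r$ are listed by searching the tree from its root. Round $r$ therefore costs at most $(mM)^C\min(Z2^r,\Theta)$. So the conditional expected cost of each round, including round $0$, is at most $(mM)^CZ^2$. There are at most $Cm\log M$ rounds. By independence and Lemma \ref{lem:face}(d), $\EE Z^2\le(1+Cs)^{m+1}\le e^{Cms}$.

(c) Each $I_b$ takes at most $M+1$ values, with probabilities that can be read off from \eqref{eq:g}. For each choice of the intervals and each $y$, compute all the thresholds. The accepted values of $x$ form a finite union of intervals whose endpoints are among the thresholds, $0$ and $f_y(\bq)$. Its length is therefore computable, and $\alpha_y(\bK)$ is the weighted average of these lengths.
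\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bounded}}]
Since $\tau\le n$, we have $\sum_yU_y^n(\bK)=1$. By Proposition \ref{prop:trial}(a), $\alpha_y(\bK)=\kappa U_y^n(\bK)$. Given $\bA_M=\bK$, each trial thus succeeds with probability $\kappa$, and the output has law $U^n(\bK)$. By \eqref{eq:U1}, its unconditional law is $f(\bp)$. As $2s\le1/2$, we have $1/\kappa\le e^{4s(m+1)}\le e^{8nm/M}$. By Wald's identity, the expected cost of all the trials is $1/\kappa$ times that of one trial, which is bounded in Proposition \ref{prop:trial}(b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\emph{Parameters.} The inequality $\log k\le\log(2C_5m)+k/(2C_5m)$ shows that \eqref{eq:k} holds once $k\ge C\ell$, with $C$ depending only on $C_4$ and $C_5$. Thus $2\ell\le k\le C\ell$. Condition \eqref{eq:k} says that
\begin{equation}\label{eq:ek}
e^k\ge\big((v+1)M_0^m\big)^{C_5}.
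\end{equation}
We take $C_5$ so large that $k\ge m+1+\log(v+1)$, $e^k\ge16(v+1)\Theta^2$ and $e^k\ge4(4/3)^{m+1}$, where $\Theta=M_0^{C_3m}$. One more condition is added below. By \eqref{eq:param}, $M_j\ge4d_j$ for all $j$. Lemma \ref{lem:fourier}(b) applies at stage $0$, and Lemma \ref{lem:brute} at later stages, whenever the empirical law is safe.

\emph{Stage $0$.} Let $\bK/M_0$ be safe. Here $s=1/(4m)$, so $\kappa\ge(1-1/(2m))^{m+1}\ge1/4$. Also $\PP_{\bq}(\tau>d)\le2e^{-2k}$. By Proposition \ref{prop:trial}(a) and \eqref{eq:deficit},
\[
\sum_y\alpha_y(\bK)\ge\kappa\big(1-2(4/3)^{m+1}e^{-2k}\big)-2(v+1)\Theta e^{-2k}\ge\kappa(1-e^{-k})\ge\frac18.
\]
Consequently $G_y^0(\bK)\le\alpha_y(\bK)/\kappa\le U_y^{d_0}(\bK)$. The bound $G_y^0\le U_y^{d_0}$ is trivial at unsafe points. The number of trials is dominated by a geometric variable of mean $8$, so $\EE T^2\le C$. By Proposition \ref{prop:trial}(b) and Wald's identity, stage $0$ has expected cost at most $(mM_0)^C$.

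\emph{Later stages.} We show by induction on $j$ that, for $\bK\in\Lambda_{M_j}$,
\begin{equation}\label{eq:inv}
\PP(\text{$y$ is returned by the end of stage $j$}\mid\bA_{M_j}=\bK)=G_y^j(\bK)\le U_y^{d_j}(\bK).
\end{equation}
Conditioning here means that the rolls are a uniformly random sequence with counts $\bK$. The case $j=0$ was just proved.

Assume \eqref{eq:inv} for $j-1$. Given $\bA_{M_j}=\bK$, the vector $\bA_{M_{j-1}}$ has law $\Hyp_{\bK}$. Given both vectors, the first $M_{j-1}$ rolls are in uniformly random order. So $\bar G_y^j(\bK)$ is the conditional probability that $y$ was returned before stage $j$. By \eqref{eq:U2} it is at most $U_y^{d_j}(\bK)$, and so is $\underline U_y^j(\bK)$. Hence $G_y^j(\bK)\le U_y^{d_j}(\bK)$, and $\sum_yG_y^j(\bK)\le1$ by \eqref{eq:U1}. This shows that the probabilities used at stage $j$ sum to at most $1$. Their denominator is the conditional probability of reaching that stage, so it is positive whenever it is needed. Stage $j$ thus adds exactly $(\underline U_y^j-\bar G_y^j)_+$ to the probability of $y$, which proves \eqref{eq:inv}.

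\emph{Tail and exactness.} Let $\bp\in\cD_n$. If $\bA_{M_j}/M_j$ is safe, then $\sum_yG_y^j(\bA_{M_j})\ge1-e^{-(j+1)k}$. If it is not safe, it is farther than $n^{-1/2}$ from $\bp$. By \eqref{eq:BHC} and $M_j\ge4C_4(j+1)nk$,
\begin{equation}\label{eq:tail}
\PP_{\bp}(N>M_j)\le e^{-(j+1)k}+2^{m+1}e^{-M_j/(2n)}\le2e^{-(j+1)k}.
\end{equation}
So the algorithm halts almost surely. By \eqref{eq:inv} and \eqref{eq:U1}, it returns $y$ with probability at most $f_y(\bp)$. Both vectors sum to $1$, so they are equal. This proves (i).

For (iii), apply \eqref{eq:tail} with $j=\lfloor t/(4d)\rfloor$. Then $M_j\le M_0+t$ and $M_0\le Cnm\ell$, while
\[
(j+1)k\ge\max\Big(k,\frac t{4C_4n}\Big)\ge\ell+\frac t{8C_4n}.
\]

\emph{Running time.} At stage $j\ge1$ we tabulate $G^0,\dots,G^{j-1}$ at all count vectors, using Proposition \ref{prop:trial}(c), Lemma \ref{lem:brute} and \eqref{eq:G}. Since $|\Lambda_{M_j}|\le(M_j+1)^m$, the stage costs at most $(v+1)M_j^{C_6m}$, where $C_6$ does not depend on $C_5$. Also $M_j\le(j+1)M_0\le e^jM_0$. By \eqref{eq:tail}, the expected cost of all the later stages is at most
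\[
\sum_{j\ge1}2e^{-jk}(v+1)M_0^{C_6m}e^{jC_6m}\le2\sum_{j\ge1}\Big(e^{-k}(v+1)(eM_0)^{C_6m}\Big)^j.
\]
By \eqref{eq:ek}, this is at most $2$ if $C_5\ge2C_6+1$. Together with the cost of stage $0$, this proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:coins}}]
Take $d=C_2nk$, $d_j=(j+1)d$ and $M_j=4d_j$. Run only the loop of Algorithm \ref{alg:main}, starting from $j=0$ with $\bar G^0=0$. The proofs of \eqref{eq:inv}, of \eqref{eq:tail} and of exactness apply as before, since $k\ge m+1$. Hence $\PP_{\bp}(N>t)\le\min(1,2e^{-k\lfloor t/(4d)\rfloor})$, which is at most $2e^{-t/(Cnk)}$. The expected running time is at most
\[
\sum_{j\ge0}2e^{-jk}(v+1)\big(4(j+1)d\big)^{C_6m}\le2(v+1)(4d)^{C_6m}\Big(\sum_{j\ge0}e^{-j}(j+1)^{C_6}\Big)^m\le(v+1)(nk)^{Cm}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
\emph{The targets.} In case (a) let $d_*=n$ and $\gamma=1$. In case (b) let $k=\lfloor(\log v)/16\rfloor$, $d_*=nk$ and $\gamma=e^{-k}$. In both cases $d_*\ge m^2$ and $\gamma\ge v^{-1/16}$. Put
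\[
h=\lfloor(m+1)/2\rfloor,\qquad x=\lfloor d_*/(2h)\rfloor,\qquad d=2hx\in[d_*/2,d_*].
\]
For $C$ large, the hypothesis on $v$ gives $(d+1)^m\le v^{1/16}$.

For an injection $\iota:\Lambda_d\to\{1,\dots,v\}$, let $f^\iota$ be the target of the following witness. With probability $1-\gamma$ it outputs $0$ at once. Otherwise it rolls $d$ times and outputs the label $\iota(\bA_d)$. This target is $n$-bounded in case (a) and $n$-fast in case (b).

\emph{The dice.} We use a hypercube of alternatives, as in Assouad's method \cite[Chapter 2]{Tsy}. Let $u=\lceil x\sqrt{128\log B/d}\,\rceil$ and $\varepsilon=u/x$. Since $x^2/d=d/(4h^2)\ge1/8$, the number inside the ceiling exceeds $1$. Hence
\[
\frac{128\log B}d\le\varepsilon^2\le\frac{512\log B}d\le1.
\]
For $\sigma\in\{-1,1\}^h$ define
\[
p^\sigma_{2j}=\frac{1+\sigma_j\varepsilon}{2h},\qquad p^\sigma_{2j+1}=\frac{1-\sigma_j\varepsilon}{2h}\qquad(0\le j<h),
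\]
and give the remaining face, if there is one, probability $0$. Then $d\bp^\sigma\in\Lambda_d$.

Choose $\iota$ and $\sigma$ uniformly and independently, and run the algorithm with target $f^\iota$ and die $\bp^\sigma$. Until the last step, probabilities include this choice. Let $y^*=\iota(d\bp^\sigma)$. By exactness, the output is $y^*$ with probability $\nu=\gamma\Mult_{\bp^\sigma}(d\bp^\sigma)$. This number does not depend on $\sigma$, and $\nu\ge v^{-1/8}$ by \eqref{eq:types}.

\emph{The label cannot be guessed.} Call a label \emph{exposed} once it has been returned by $\Draw$ or named in a call to $\Eval$. Composing $\iota$ with a transposition of two unexposed labels does not change the likelihood of the history. So, given $\sigma$, the history, and the event that $y^*$ is unexposed, $y^*$ is uniform on the unexposed labels of $\{1,\dots,v\}$. The algorithm makes $\sqrt v$ or more calls with probability at most $v^{-1/4}$. Hence the probability that it names $y^*$ while $y^*$ is unexposed, in a call or as its output, is at most
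\[
v^{-1/4}+\frac{\sqrt v+1}{v-\sqrt v}\le\frac\nu4.
\]
With probability at least $3\nu/4$, therefore, some call to $\Draw$ returns $y^*$. Let $\bq_t$ be the argument of the $t$th such call. By \eqref{eq:types}, that call returns $y^*$ with conditional probability at most $\nu\exp(-d\norm{\bq_t-\bp^\sigma}^2/2)$. Thus
\begin{equation}\label{eq:need}
\EE\sum_{t=1}^T\exp\big(-d\norm{\bq_t-\bp^\sigma}^2/2\big)\ge\frac34.
\end{equation}

\emph{Early calls contribute little.} Say that a call is \emph{close} if $\norm{\bq_t-\bp^\sigma}\le\varepsilon/4$. Say that it is \emph{early} if at most $N_*=h/(16\varepsilon^2)$ rolls precede it. Calls that are not close contribute at most $Be^{-d\varepsilon^2/32}\le B^{-3}\le1/8$ to \eqref{eq:need}.

Estimate $\sigma_j$ by the sign of $q_{t,2j}-q_{t,2j+1}$, with ties counted as $+1$. Each wrong sign contributes at least $\varepsilon/h$ to $\norm{\bq_t-\bp^\sigma}$, so a close call has at most $h/4$ wrong signs. Suppose for a moment that the die is uniform on its first $2h$ faces. Then the run is independent of $\sigma$. By Hoeffding's inequality, the $t$th call is made, is early and is close with probability at most $e^{-h/8}$. This event depends on the die only through the first $\lfloor N_*\rfloor$ rolls. The likelihood ratio of those rolls under $\bp^\sigma$ has second moment at most $(1+\varepsilon^2)^{N_*}\le e^{h/16}$. By Cauchy--Schwarz, the true probability of the event is at most $e^{-h/32}$. It is also at most $\PP(T\ge t)\le B^2/t^2$. So early close calls contribute at most
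\[
\sum_{t\ge1}\min\big(e^{-h/32},B^2/t^2\big)\le2Be^{-h/64}\le\frac18,
\]
where we used $h\ge m/2$ and $\log(16B)\le5\log B\le m/128$.

\emph{Conclusion.} The calls that are not early contribute at least $1/2$ to \eqref{eq:need}. Hence $\EE[T;N>N_*]\ge1/2$, and the same inequality holds for some fixed $\iota$ and $\sigma$. For that choice, Cauchy--Schwarz gives $\PP(N>N_*)\ge1/(4B^2)$. Finally $N_*\ge md_*/(2^{15}\log B)$, which proves both parts.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:polya}}]
Write $f_y(\bp)=\sum_{\ba\in\Lambda_d}z_{\ba}\bp^{\ba}$ on the simplex. Let $(x)_a$ be the falling factorial, and for $\bK\in\Lambda_n$ put
\[
V_y(\bK)=\frac1{(n)_d}\sum_{\ba}z_{\ba}\prod_b(K_b)_{a_b}.
\]
Then $\EE_{\bp}V_y(\bA_n)=f_y(\bp)$. By uniqueness of Bernstein expansions, $\sum_yV_y(\bK)=1$. So it suffices to show that $V_y(\bK)\ge0$.

Let $\bq=\bK/n$, and consider the polynomial
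\[
P(t)=\sum_{\ba}z_{\ba}\prod_b\prod_{0\le j<a_b}(q_b+jt),
\]
of degree at most $d$. We have $P(0)=f_y(\bq)$, and $P(-1/n)$ is a positive multiple of $V_y(\bK)$. For $t>0$, let $\bQ$ be Dirichlet with parameter $\bq/t$ on the support of $\bq$. The formula for Dirichlet moments gives
\[
P(t)=\EE f_y(\bQ)\prod_{0\le j<d}(1+jt).
\]
For a set $E$ of faces, $\bQ(E)$ is constant or is a Beta variable whose parameters sum to $1/t$. By Jensen's inequality and the facts in Appendix \ref{app:background},
\[
\EE e^{H\norm{\bQ-\bq}}\le\Big(\sum_E\EE e^{2(m+1)H(\bQ(E)-\bq(E))}\Big)^{1/(m+1)}\le2e^{(m+1)H^2t/2}.
\]
Put $t_0=1/(d^2+(m+1)H^2)$. It follows that $0\le P\le2\sqrt e\,P(0)\le4P(0)$ on $[0,t_0]$. Repeated use of Markov's inequality gives $|P^{(j)}(0)|\le4P(0)(2d^2/t_0)^j$. Since $2d^2/(nt_0)\le1/5$,
\[
|P(-1/n)-P(0)|\le4P(0)(e^{1/5}-1)\le P(0).
\]
Hence $P(-1/n)\ge0$.
\end{proof}

\begin{thebibliography}{99}

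\bibitem{AGT} S. Asmussen, P. W. Glynn and H. Thorisson (1992). Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} \textbf{2}, 130--157.

\bibitem{Dev} L. Devroye (1986). \emph{Non-Uniform Random Variate Generation}. Springer, New York.

\bibitem{DF} P. Diaconis and D. Freedman (1980). Finite exchangeable sequences. \emph{Ann. Probab.} \textbf{8}, 745--764.

\bibitem{DHKN} S. Dughmi, J. D. Hartline, R. Kleinberg and R. Niazadeh (2017). Bernoulli factories and black-box reductions in mechanism design. In \emph{Proc. 49th ACM Symposium on Theory of Computing}, 158--169.

\bibitem{DSW} L. D\"umbgen, R. J. Samworth and J. A. Wellner (2021). Bounding distributional errors via density ratios. \emph{Bernoulli} \textbf{27}, 818--852.

\bibitem{GLMP} A. G\"obel, J. Liu, P. Manurangsi and M. Pappik (2024). Perfect sampling from rapid mixing. arXiv:2410.00882.

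\bibitem{GLR} F. B. Gon\c calves, K. \L atuszy\'nski and G. O. Roberts (2017). Barker's algorithm for Bayesian inference with intractable likelihoods. \emph{Braz. J. Probab. Stat.} \textbf{31}, 732--745.

\bibitem{HNP} O. Holtz, F. Nazarov and Y. Peres (2011). New coins from old, smoothly. \emph{Constr. Approx.} \textbf{33}, 331--363.

\bibitem{Hub} M. Huber (2016). Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} \textbf{25}, 577--591.

\bibitem{KO} M. S. Keane and G. L. O'Brien (1994). A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} \textbf{4}, 213--219.

\bibitem{KT} A. Kulesza and B. Taskar (2012). Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.} \textbf{5}, 123--286.

\bibitem{LKPR} K. \L atuszy\'nski, I. Kosmidis, O. Papaspiliopoulos and G. O. Roberts (2011). Simulating events of unknown probabilities via reverse time martingales. \emph{Random Structures Algorithms} \textbf{38}, 441--452.

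\bibitem{MA} O. Marchal and J. Arbel (2017). On the sub-Gaussianity of the Beta and Dirichlet distributions. \emph{Electron. Commun. Probab.} \textbf{22}, paper 54.

\bibitem{MLNW} G. Morina, K. \L atuszy\'nski, P. Nayar and A. Wendland (2022). From the Bernoulli factory to a dice enterprise via perfect sampling of Markov chains. \emph{Ann. Appl. Probab.} \textbf{32}, 327--359.

\bibitem{MP} E. Mossel and Y. Peres (2005). New coins from old: computing with unknown bias. \emph{Combinatorica} \textbf{25}, 707--724.

\bibitem{NP} \c S. Nacu and Y. Peres (2005). Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} \textbf{15}, 93--115.

\bibitem{NPS} R. Niazadeh, R. Paes Leme and J. Schneider (2023). Combinatorial Bernoulli factories. \emph{Bernoulli} \textbf{29}, 1246--1274.

\bibitem{PN} R. Paes Leme and R. Niazadeh (2026). Combinatorial Bernoulli factories with polynomially many coins. arXiv:2611.17223.

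\bibitem{PS23} R. Paes Leme and J. Schneider (2023). Multiparameter Bernoulli factories. \emph{Ann. Appl. Probab.} \textbf{33}, 3987--4007.

\bibitem{PS26} R. Paes Leme and J. Schneider (2026). Note on finite-automata Bernoulli factories for rational functions. arXiv:2606.29595.

\bibitem{Smo} S. A. Smolyak (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. \emph{Dokl. Akad. Nauk SSSR} \textbf{148}, 1042--1045.

\bibitem{Tay} J. Taylor (2026). Dice enterprises and polynomial approximation: uniform query tails. arXiv:2610.38964.

\bibitem{Tsy} A. B. Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

\bibitem{vN} J. von Neumann (1951). Various techniques used in connection with random digits. In \emph{Monte Carlo Method}, National Bureau of Standards Applied Mathematics Series \textbf{12}, 36--38.

\end{thebibliography}

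\end{document}
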